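\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\osum}{\sideset{}{'}\sum}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbb{R}/\mathbb{Z}}
\title{The ternary Goldbach problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Preface}

Helfgott proved in 2013 that every odd integer greater than $5$ is a sum of three primes. His proof fills a book. We give a much shorter one. It starts from the same two published machine verifications, and otherwise quotes only classical estimates. It uses none of Helfgott's lemmas, and its constants can be checked on a pocket calculator.

\medskip\noindent\textbf{Organization.}
Section 1 outlines the argument and says where its ideas come from. Section 2 states the results that we quote. Parts I and II treat the minor and the major arcs, independently of each other. Part III takes one theorem from each and completes the proof.

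\section{Introduction}

\subsection{History and new developments}

The following statement goes back to the correspondence between Goldbach and Euler in 1742.

\begin{theorem}[Helfgott]\label{thm:main}
If $N>5$ is odd, then $N$ is a sum of three primes.
\end{theorem}

Hardy and Littlewood \cite{HL} proved it for large $N$ under the Generalized Riemann Hypothesis (GRH), and Vinogradov \cite{Vin} removed the hypothesis. Liu and Wang \cite{LW} showed that $N\ge e^{3100}$ is large enough. Deshouillers, Effinger, te Riele and Zinoviev \cite{DERZ} covered all $N$ under GRH, and Tao \cite{Tao} proved unconditionally that five primes suffice. Helfgott \cite{Hel} treated all $N\geq 10^{27}$, and smaller $N$ were checked by machine \cite{HP}. His minor-arc bounds have since been refined for sufficiently large arguments; see \cite{Sri}.

There is now a second route. In November 2026, Alp\"oge released a formal proof of GRH, written with Claude (see \cite{Banks}), and this can be fed into \cite{DERZ}. The difficulty then lies in GRH, whose written proofs take hundreds of pages even for $\zeta(s)$. We use neither this result nor any zero-free half-plane.

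\subsection{The circle method}

Let $x=N/5$, and let $\eta(u)=ue^{-u}$ for $u\ge0$, $\eta(u)=0$ for $u<0$. We work with the single exponential sum
\begin{equation}\label{eq:S}
S(\alpha)=\sum_{p>\sqrt x}(\log p)\,\eta(p/x)\,e(\alpha p),\qquad e(t)=e^{2\pi it}.
\end{equation}
The aim is to show that $\int_{\T}S(\alpha)^3e(-N\alpha)\,d\alpha>0$ when $x\geq10^{30}$. Given an approximation
\begin{equation}\label{eq:approx}
\alpha=\frac aq+\frac{\delta}{2x},\quad (a,q)=1,\qquad\text{put}\quad
\delta_0=\max(1,|\delta|),\quad h=q\delta_0 .
\end{equation}
We call $h$ the \emph{height}. The major arcs are the points of height at most $h_0=400000$.

The overall plan is Helfgott's. It consists of boundedly many major arcs, handled by Platt's finite verification of GRH; a minor-arc bound that decays with $q\delta_0$ and has no factor of $\log x$; and a large-sieve argument to join the two. We carry out each step differently.

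\subsection{The major arcs}

Helfgott uses Gaussian weights, and has to bound parabolic cylinder functions. We return to an exponential weight, as in \cite{HL}. Its twisted Mellin transform is a gamma function times a power, and a crude bound is enough on our arcs.

\subsection{The minor arcs}

We apply Vaughan's identity \cite{Vau} to odd integers, with parameters depending on $\alpha$, as in \cite{Tao}. As in \cite{Hel}, the resonant terms of the type I sums are evaluated separately. However, we aim to save only $h^{1/4}$, rather than nearly $h^{1/2}$, and this allows two shortcuts.

First, after Poisson summation, a type I sum runs over Farey fractions, as is usual for sieve weights (cf.\ \cite{RR}). Each fraction has weight at most a fixed multiple of the gap to its neighbour, so the sum is bounded by an integral. This replaces the trigonometric lemmas and the changes of approximation in \cite{Hel}.

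Second, we apply Cauchy--Schwarz to the whole type II sum at once, with weights $m^{-2}$ and $m^2$. The factor involving $\mu$ then converges absolutely, and Selberg's diagonalization bounds it in a few lines. The other factor needs only the Brun--Titchmarsh inequality, whose use in type II sums is not new (see, e.g., \cite{Sri}). No explicit prime number theorem for $\mu$ is required.

\subsection{Integrals over the major and minor arcs}

We can afford the weaker bound because we use it more efficiently. The mean square of $S$ over a union of arcs can be expanded in primitive characters. This device belongs to the large sieve of Bombieri, Davenport and Selberg (see \cite{Bom}); it was developed by Ramar\'e \cite{Ram} and applied to our problem in \cite[Ch.~12]{Hel}. We subtract the expected main term from $S$ up to height $\sqrt x$, and put the weight $h^{-1/4}$ \emph{inside} the expansion. The characters covered by Platt's verification then drop out, and the others are weighted by a convergent Euler product. This removes the heaviest computation in \cite{Hel}, as well as the need for several smoothing functions.

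\subsection{Remarks on computations}

Our analytic argument begins at $5\cdot10^{30}$, not at $10^{27}$. It also uses Platt's verification for all conductors up to $400000$, where Helfgott needs $150000$ (odd) and $300000$ (even). Both requirements lie within the published ranges. No further machine computation is needed.

\section{Notation and preliminaries}

\subsection{General notation}

Throughout, $x\ge10^{30}$, $\LL=\log x>69$ and $h_0=400000$, so that $\log h_0=12.8992\ldots$. The letters $p,p'$ denote primes, and $\Lambda,\mu,\phi,\theta,\psi$ have their usual meanings. A dash on a sum restricts all its variables to odd positive integers. We put
\[
z=z(\delta)=1-\pi i\delta,\qquad\text{so that}\qquad
\int_0^\infty\eta(u)e(u\delta/2)\,du=z^{-2}.
\]
Note that $\delta_0\le|z|\le3.3\delta_0$, and that
\[
\int_{\mathbb R}|z|^{-3/2}d\delta<2,\qquad \int_{\mathbb R}|z|^{-2}d\delta=1,\qquad
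\int_{\mathbb R}|z|^{-4}d\delta=\tfrac12 .
\]

\subsection{Quoted results}

The two finite verifications are as follows.
\begin{itemize}
\item[(V1)] Every odd $N$ with $7\le N\le8.875\cdot10^{30}$ is a sum of three primes \cite{HP}.
\item[(V2)] If $\chi$ is primitive of conductor $d\le h_0$, then all non-trivial zeros $\rho$ of $L(s,\chi)$ with $|\Im\rho|\le10^8/d$ have real part $1/2$ (\cite{Pl}; for $d=1$ see also \cite{Pl2}).
\end{itemize}
Besides textbook material, we also use these estimates.
\begin{itemize}
\item[(C1)] $0.998684y<\theta(y)<1.001102y$ for $y\ge10^9$ \cite[Thm.~6]{RS75}, and $\psi(y)-\theta(y)<1.43\sqrt y$ for $y>0$ \cite[Thm.~13]{RS62}.
\item[(C2)] $|\sum_{n\le y}\Lambda(n)/n-\log y|\le2$ for $y\geq1$ (Mertens).
\item[(C3)] If $y>0$ and $\ell>q$, then $(y,y+\ell]$ contains at most $2\ell/(\phi(q)\log(\ell/q))$ primes in any reduced class modulo $q$ \cite[Thm.~2]{MV73}.
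\item[(C4)] If $\chi$ is primitive of conductor $d$ and $T\ge250$, then $L(s,\chi)$ has at most $T\log dT$ non-trivial zeros with $|\Im\rho|\le T$. This is a weak form of \cite[Cor.~1.2]{BMOR} for $d>1$, and of \cite[Thm.~19]{Ros} for $d=1$.
\end{itemize}

\subsection{Sums involving primes, $\mu$ and $\phi$}

\begin{lemma}\label{lem:primes}
Let $y_0\ge Y\ge10^9$. Let $f\ge0$ be continuous, increasing on $[Y,y_0]$ and decreasing to $0$ on $[y_0,\infty)$. Then
\[
\sum_{p>Y}f(p)\log p\le1.0012\int_Y^\infty f(y)\,dy+0.0025\,y_0f(y_0).
\]
\end{lemma}
\begin{proof}
By (C1), $\theta(y_2)-\theta(y_1)\le1.0012(y_2-y_1)+0.0025y_1$ for $y_2\ge y_1\ge Y$. Apply this to the interval $\{f>t\}$, whose left endpoint is at most $y_0$, and integrate over $0<t<f(y_0)$.
\end{proof}

The next facts are well known; for the first, see \cite[Lemma~10.2]{GR}.

\begin{lemma}\label{lem:elem}
Let $d\geq1$ be an integer and $y\geq1$. Then
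\begin{gather}
\Bigl|\sum_{n\le y,\ (n,d)=1}\frac{\mu(n)}n\Bigr|\le1,\label{eq:mu}\\
\frac d{\phi(d)}\le4.15\,d^{1/45},\qquad \sum_{r\le y}\frac1{\phi(r)}\le2(1+\log y),\label{eq:phi}\\
G_d(y):=\frac d{\phi(d)}\sum_{r<y,\ (r,d)=1}\frac{\mu^2(r)}{\phi(r)}\ge\log y.\label{eq:G}
\end{gather}
\end{lemma}
\begin{proof}
In \eqref{eq:mu} we may take $y$ to be an integer. The sum $\sum_{(n,d)=1}\mu(n)\lfloor y/n\rfloor$ counts the integers in $[1,y]$ all of whose prime factors divide $d$. Removing the floors changes it by at most the number of integers in $[2,y]$ coprime to $d$. These two sets are disjoint, and \eqref{eq:mu} follows.

We have $p/(p-1)>p^{1/45}$ exactly when $p\le13$. Hence $d^{44/45}/\phi(d)$ is largest at $d=30030$, where it is $4.14\ldots$. The second bound in \eqref{eq:phi} follows from $r/\phi(r)=\sum_{k|r}\mu^2(k)/\phi(k)$ and $\sum_k\mu^2(k)/(k\phi(k))=\zeta(2)\zeta(3)/\zeta(6)<2$.

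Expanding in geometric series, we see that $G_d(y)$ is the sum of $1/n$ over a set of integers containing every $n<y$. This gives \eqref{eq:G}.
\end{proof}
Of course, \eqref{eq:G} also holds for $0<y<1$.

\part{Minor arcs}

\section{Results and basic setup}

\begin{theorem}\label{thm:minor}
Let $x\ge10^{30}$, and let $\alpha$ and $h$ be as in \eqref{eq:approx}. Then
\[
|S(\alpha)|\le
\begin{cases}
1.34\,x\,h^{-1/4}&\text{if }h_0\le h\le x^{1/3},\\
1.49\,x^{11/12}&\text{if }x^{1/3}<h\le\sqrt{2x}.
\end{cases}
\]
\end{theorem}

In this part, $h_0\le h\le\sqrt{2x}$, and $q_1=q/(q,2)$ is the denominator of $2a/q$. We set
\[
X=\min(h,x^{1/3})^{1/4},\qquad U=3Xh,\qquad V=\frac x{UX},\qquad Z=\frac x{h\sqrt X}.
\]
Then
\begin{equation}\label{eq:sizes}
X\ge25,\qquad 3\cdot10^7\le U\le4.25x^{7/12},\qquad Z>V\ge x^{1/3}/4.25>10^9.
\end{equation}
Vaughan's identity reads
\[
\Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le V}*1+\mu_{>U}*\Lambda_{>V}*1+\Lambda_{\le V}.
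\]
Put $g(n)=\eta(n/x)e(\alpha n)$ and $b_m=\sum_{d|m,\,d>U}\mu(d)$. Summing the identity against $g$ over odd integers, we get
\[
S(\alpha)=S_{I,1}-S_{I,2}+S_{II}+S_0,
\]
where
\begin{gather*}
S_{I,1}=\osum_{d\le U}\mu(d)\osum_k(\log k)g(dk),\qquad
S_{I,2}=\osum_{v\le V}\Lambda(v)\osum_{d\le U}\mu(d)\osum_kg(dvk),\\
S_{II}=\osum_mb_mT_m,\qquad T_m=\sum_{V<p\le Z}(\log p)\,g(mp),
\end{gather*}
and $S_0$ collects what is left.

\begin{lemma}\label{lem:S0}
$|S_0|\le0.006\,x/X+3x\sqrt{X/V}$.
\end{lemma}
\begin{proof}
By (C1) and partial summation, the integers omitted from \eqref{eq:S} satisfy
\begin{equation}\label{eq:omit}
\sum_{n\le\sqrt x\text{ or }n\text{ not prime}}\Lambda(n)\eta(n/x)
\le2+1.43\sqrt x\int_1^\infty u(u-1)e^{-u}du\le2\sqrt x.
\end{equation}
The term $\Lambda_{\le V}$ contributes at most $V$, and $2\sqrt x+V\le10^{-6}x/X$.

The remaining part of $S_0$ is at most $\sum\Lambda(n)D(n)$, where $n>V$ is a proper prime power or a prime greater than $Z$, and $D(n)=\sum'_{d>U}\sum'_k\eta(dkn/x)$. If $\eta(u)\le cu^{-3/2}$ for $u\ge Un/x$, then
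\[
D(n)\le c\,(x/n)^{3/2}(1-2^{-3/2})\zeta(3/2)(U-1)^{-1/2}\le1.7c\,(x/n)^{3/2}U^{-1/2}.
\]
We may always take $c=0.82$. By (C1), the sum of $\Lambda(n)n^{-3/2}$ over proper prime powers $n>V$ is at most $2.145/V$. So these $n$ contribute at most $3x\sqrt{X/V}$.

For $n>Z$ we may take $c=\lambda^{5/2}e^{-\lambda}$, where $\lambda=UZ/x=3\sqrt X\ge15$. Lemma~\ref{lem:primes} gives $\sum_{p>Z}p^{-3/2}\log p\le2.01Z^{-1/2}$. So these primes contribute at most
\[
3.42\lambda^2e^{-\lambda}x=0.38\lambda^4e^{-\lambda}x/X\le0.0059\,x/X.\qedhere
\]
\end{proof}

\section{Type I sums}

\subsection{A sum over Farey fractions}

In this section, $b/r$ runs over all reduced fractions with $b\in\mathbb Z$ and $1\le r\le U$. Given $v\geq1$, we write $\omega=x(2\alpha-b/(rv))$. We call $b/r$ \emph{resonant} if $b/(rv)=2a/q$, in which case $\omega=\delta$.

\begin{lemma}\label{lem:farey}
Let $\Phi(t)=|z(t)|^{-\sigma}$, where $\sigma>1$. For every integer $v\ge1$,
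\[
\sum_{b/r\text{ not resonant}}\frac x{2rv}\,\Phi(\omega)\le\frac U2\int_{\mathbb R}\Phi(t)\,dt+\frac{4h}3.
\]
\end{lemma}
\begin{proof}
Set aside the largest fraction $\le2\alpha v$ and the smallest fraction $>2\alpha v$. For any other $b/r$, let $I$ be the gap between $b/r$ and the next fraction in the direction of $2\alpha v$. It has length at least $1/(rU)$, and all its points are closer to $2\alpha v$ than $b/r$ is. Hence
\[
\frac x{2rv}\,\Phi(\omega)\le\frac{Ux}{2v}\int_I\Phi\bigl(x(2\alpha-t/v)\bigr)\,dt.
\]
The gaps are disjoint, so these terms add up to at most $(U/2)\int\Phi$.

If a fraction that was set aside is not resonant, then
\[
\frac1{rvq}\le\Bigl|\frac b{rv}-\frac{2a}q\Bigr|\le\frac{|\omega|+|\delta|}x .
\]
Its term is thus at most $\frac q2(|\omega|+|\delta|)\Phi(\omega)\le\frac q2(\frac1\pi+|\delta|)\le\frac23h$.
\end{proof}

\subsection{The type I estimate}

\begin{prop}\label{prop:I}
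$|S_{I,1}-S_{I,2}|\le0.53\,x/X$.
\end{prop}
\begin{proof}
Let $f(u)$ be $\eta(u)$ or $\eta(u)\log u$, and let $F(t)=\int f(u)e(ut/2)\,du$. Then $F(t)$ is $z(t)^{-2}$ or $\xi(t)z(t)^{-2}$ respectively, where $\xi(t)=\Gamma'(2)-\log z(t)$. Note that
\[
|\xi(t)|\le2+\log|z(t)|\le2|z(t)|^{1/2}.
\]
Poisson summation gives
\[
\osum_kf(lk/x)e(\alpha lk)=\frac x{2l}\sum_{j\in\mathbb Z}(-1)^jF\bigl(x(2\alpha-j/l)\bigr).
\]
We apply this with $l=dv$ and reduce $j/d$ to lowest terms $b/r$. Since $d$ is odd, $(-1)^j=(-1)^b$. In $S_{I,1}$ we take $v=1$ and write $\log k=\log(x/d)+\log(dk/x)$. The result is
\begin{align*}
S_{I,1}&=\frac x2\sum_{b/r}(-1)^b\,\frac{\widetilde w_r+\xi(\omega)w_r}{z(\omega)^2},&
\widetilde w_r&=\osum_{d\le U,\ r|d}\frac{\mu(d)}d\log\frac xd,\\
S_{I,2}&=\osum_{v\le V}\Lambda(v)\frac x{2v}\sum_{b/r}(-1)^b\,\frac{w_r}{z(\omega)^2},&
w_r&=\osum_{d\le U,\ r|d}\frac{\mu(d)}d .
\end{align*}
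By \eqref{eq:mu} and partial summation, $|w_r|\le1/r$ and $|\widetilde w_r|\le\LL/r$.

By Lemma~\ref{lem:farey} with $\sigma=2$, the non-resonant terms of $S_{I,2}$ contribute at most
\[
\psi(V)\Bigl(\frac U2+\frac{4h}3\Bigr)\le1.002\Bigl(\frac12+\frac4{9X}\Bigr)\frac xX\le0.519\frac xX.
\]
By the same lemma with $\sigma=3/2$, and \eqref{eq:sizes}, those of $S_{I,1}$ contribute at most $(\LL+2)(U+4h/3)\le10^{-6}x/X$.

The resonant fraction has denominator $q_1/(q_1,v)$, and the parity of its numerator is the same for all odd $v$. So the resonant terms of $S_{I,1}-S_{I,2}$ add up to $\pm xR/(2z^2)$, where $z=z(\delta)$ and
\[
R=\widetilde w_{q_1}+\xi(\delta)w_{q_1}-\osum_{v\le V}\frac{\Lambda(v)}v\,w_{q_1/(q_1,v)} .
\]
We replace the last sum by $w_{q_1}\sum_{v\le V}\Lambda(v)/v$, with even $v$ included. Only powers of primes dividing $2q$ are affected, so the error is at most
\[
\frac2{q_1}\sum_{p|2q}\log p\sum_{k\ge1}\frac{(q,p^k)}{p^k}\le\frac2{q_1}(\log q+\log2q).
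\]
By (C2), we may then replace it by $w_{q_1}\log V$, with error at most $2/q_1$. Now $\log x$ cancels: by \eqref{eq:mu} and partial summation,
\[
|\widetilde w_{q_1}-w_{q_1}\log V|=\Bigl|\osum_{d\le U,\ q_1|d}\frac{\mu(d)}d\log\frac{UX}d\Bigr|
\le\frac{\log UX}{q_1}\le\frac{\log(3h^{3/2})}{q_1}.
\]
Thus $q_1|R|\le5.5\log h+6.5+\log|z|\le7|z|\log h$. Since $2q_1|z|\ge h\geq h_0$, the resonant terms contribute at most $7x(\log h)/h\le0.006\,x/X$.
\end{proof}

\section{Type II sums}

By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
|S_{II}|^2\le\Sigma_1\Sigma_2,\qquad\Sigma_1=\osum_m\frac{b_m^2}{m^2},\qquad\Sigma_2=\osum_mm^2|T_m|^2 .
\end{equation}

\subsection{The sum $\Sigma_1$: diagonalization}

\begin{lemma}\label{lem:sigma1}
$\Sigma_1\le0.7/U$.
\end{lemma}
\begin{proof}
Let $J(k)=k^2\prod_{p|k}(1-p^{-2})$, so that $\sum_{k|n}J(k)=n^2$. Then
\[
\Sigma_1=\frac{\pi^2}8\osum_{d_1,d_2>U}\frac{\mu(d_1)\mu(d_2)(d_1,d_2)^2}{d_1^2d_2^2}
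=\frac{\pi^2}8\osum_k\frac{\mu^2(k)J(k)}{k^4}\,s_k^2,
\]
where $s_k$ is the sum of $\mu(j)/j^2$ over $j>U/k$ with $(j,2k)=1$.

If $k>U$, then $s_k=\prod_{p\nmid2k}(1-p^{-2})\le1$ and $(\pi^2/8)J(k)s_k=k^2$. These terms contribute at most $\sum'_{k>U}k^{-2}\le1/(2(U-1))$.

If $k\le U$, let $j_0\ge3$ be the least odd integer exceeding $U/k$. Then
\[
|s_k|\le\frac1{2(j_0-1)}\le\min\Bigl(\frac14,\frac{3k}{4U}\Bigr).
\]
These terms contribute at most
\[
\frac{\pi^2}8\Bigl(\frac9{16U^2}+\frac12\int_0^U\min\Bigl(\frac1{4t},\frac3{4U}\Bigr)^2dt\Bigr)
=\frac{\pi^2}8\Bigl(\frac9{16U^2}+\frac5{32U}\Bigr)\le\frac{0.193}U.\qedhere
\]
\end{proof}

\subsection{The sum $\Sigma_2$: primes in progressions}

\begin{prop}\label{prop:II}
Let $A,B\geq0$. Suppose that, for all $p>V$ and $\ell\ge0$, there are at most $A\ell+B$ primes $p'\equiv p\pmod{q_1}$ in $[p,p+\ell]$. Then
\begin{equation}\label{eq:II}
\Bigl(\frac{X|S_{II}|}x\Bigr)^2\le X^3(\log V+2)\Bigl(\frac{0.44A}{\delta_0}+\frac{0.53B}V\Bigr)+\frac{0.06}X .
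\end{equation}
\end{prop}
\begin{proof}
Expand the square in $\Sigma_2$ and apply Poisson summation to the sum over odd $m$. Since $\int_0^\infty m^4e^{-ms}dm=24s^{-5}$ for $\Re s>0$, we obtain
\begin{equation}\label{eq:poisson}
\Sigma_2\le12x^3\sum_{V<p,p'\le Z}\ \sum_{j\in\mathbb Z}
\frac{pp'\log p\log p'}{|p+p'-\pi i(xt_j+\delta(p'-p))|^5},
\end{equation}
where $t_j=2a(p'-p)/q-j$.

\emph{Terms with $t_j\ne0$.} For given $p,p'$, the $t_j$ are distinct multiples of $1/q$. Moreover $|\delta(p'-p)|\le|\delta|Z\le x/(5q)$. So the denominator in \eqref{eq:poisson} is at least $(0.8\pi x|t_j|)^5$, and these terms contribute at most
\begin{equation}\label{eq:off}
\frac{24\zeta(5)q^5}{(0.8\pi)^5x^2}\,(Z\theta(Z))^2\le\frac{q^5Z^4}{4x^2}\le\frac{hx^2}{4X^2}.
\end{equation}

\emph{Terms with $t_j=0$.} Here $p'\equiv p\pmod{q_1}$. By symmetry, these terms contribute at most
\begin{equation}\label{eq:on}
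24x^3\sum_{p>V}\log p\sum_{\substack{p'\ge p\\p'\equiv p\ (q_1)}}K_p(p'),\qquad
K_p(y)=\frac{py\log y}{|p+y-\pi i\delta(y-p)|^5}.
\end{equation}
Put $s=(y-p)/(y+p)$. Then $K_p(y)$ is the product of $py(\log y)/(p+y)^5$ and $|z(\delta s)|^{-5}$, and both factors decrease for $y\ge p$. Applying the hypothesis to the level sets of $K_p$, we see that the inner sum in \eqref{eq:on} is at most $A\int_p^\infty K_p+BK_p(p)$. Here $K_p(p)=(\log p)/(32p^3)$ and
\[
\int_p^\infty K_p(y)\,dy=\frac1{16p^2}\int_0^1(1+s)(1-s)^2\Bigl(\log p+\log\frac{1+s}{1-s}\Bigr)\frac{ds}{|z(\delta s)|^5}.
\]
Since $\log\frac{1+s}{1-s}\le\frac{2s}{1-s^2}$, the factor in front of $|z(\delta s)|^{-5}$ is at most
\[
(1+s)(1-s)^2\log p+2s(1-s).
\]
This is at most $\log p+1$, and its integral over $[0,1]$ is at most $\frac5{12}(\log p+1)$. Also, $\int_0^\infty|z(\delta s)|^{-5}ds=2/(3\pi|\delta|)$ for $\delta\ne0$. Whether $|\delta|\le1$ or not, it follows that
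\[
\int_p^\infty K_p(y)\,dy\le\frac{5(\log p+1)}{192\,p^2\delta_0}.
\]
By Lemma~\ref{lem:primes}, \eqref{eq:on} is therefore at most
\[
x^3\Bigl(\frac{5A}{8\delta_0}+\frac{3B}{4V}\Bigr)\sum_{p>V}\frac{(\log p+1)\log p}{p^2}
\le1.004\,x^3\Bigl(\frac{5A}{8\delta_0}+\frac{3B}{4V}\Bigr)\frac{\log V+2}V.
\]
Add \eqref{eq:off} and apply \eqref{eq:CS} and Lemma~\ref{lem:sigma1}, recalling that $UV=x/X$ and $U=3Xh$.
\end{proof}

\section{Minor-arc totals}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Lemma~\ref{lem:S0} and Proposition~\ref{prop:I} give
\begin{equation}\label{eq:total}
\frac{X|S(\alpha)|}x\le0.536+3\sqrt{X^3/V}+\frac{X|S_{II}|}x .
\end{equation}

\emph{Case 1: $h\le x^{1/3}$.} Here $X^4=h$ and $V=x/(3h^{3/2})\ge\sqrt x/3>20h$. In particular, $3\sqrt{X^3/V}\le3\sqrt3\,x^{-1/8}<0.001$.

Let $\ell_0=V/(20\delta_0)$. Applying (C3) to $(p-\ell_0,p+\ell]$, we see that we may take
\[
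A=\frac2{\phi(q_1)\log(V/20h)},\qquad B=A\ell_0
\]
in Proposition~\ref{prop:II}. Since $\phi(q_1)\ge\phi(q)/2$, \eqref{eq:phi} gives $1/(\phi(q_1)\delta_0)\le8.3h^{-44/45}$. Writing $u=\log h$, we get
\[
\Bigl(\frac{X|S_{II}|}x\Bigr)^2\le7.75\,\kappa\,e^{-41u/180}+0.0024,\qquad
\kappa=\frac{\log V+2}{\log(V/20h)}\le1+\frac{u+5}{\LL-2.5u-4.1}.
\]
We claim that $\kappa e^{-41u/180}\le0.0821$. As $\LL\ge\max(69,3u)$, we always have $\kappa\le1+28/7.4<4.8$, the worst case being $u=23$. This proves the claim for $u\ge18$. For $u\le18$ we use $\kappa\le(69.9-1.5u)/(64.9-2.5u)$. The logarithmic derivative of this bound is at most $2.5/19.9<41/180$, so it suffices to consider $u=\log h_0$. There the bound is less than $1.55$, and $e^{-41u/180}<0.052964$. The claim follows.

Hence $(X|S_{II}|/x)^2<0.64$, and \eqref{eq:total} is at most $0.536+0.001+0.8<1.34$.

\emph{Case 2: $h>x^{1/3}$.} Here $X=x^{1/12}>316$, $q_1\delta_0\geq h/2\ge X^4/2$ and $X^4/4.25\le V\le X^6/3$. Thus $3\sqrt{X^3/V}\le3\sqrt{4.25/X}<0.35$. We take the trivial values $A=1/q_1$ and $B=1$ in \eqref{eq:II}, and get
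\[
\Bigl(\frac{X|S_{II}|}x\Bigr)^2\le\frac{3.14(6\log X+1)+0.06}X<0.36 .
\]
So \eqref{eq:total} is at most $0.536+0.35+0.6<1.49$.
\end{proof}

\part{Major arcs}

\section{Sums twisted by characters}

\subsection{Results}

For a primitive character $\chi$ of conductor $d$, let
\[
S_\chi(\delta)=\sum_{p>\sqrt x}\chi(p)(\log p)\,\eta(p/x)\,e\Bigl(\frac{\delta p}{2x}\Bigr),\qquad
E_\chi(\delta)=S_\chi(\delta)-1_{d=1}\,\frac x{z^2}.
\]
When $d=1$, we write $S_1$ and $E_1$.

\begin{theorem}\label{thm:major}
Let $x\ge10^{30}$ and $\epsilon=2\cdot10^{-6}$. If $d\delta_0\le h_0$, then $|E_\chi(\delta)|\le\epsilon x/d$.
\end{theorem}

For the proof, put $T=10^8/d$. Then $T\ge250$ and $|z|\le3.3h_0/d\le T/75$.

\subsection{The Mellin transform}

The function $\eta(u)e(u\delta/2)=ue^{-zu}$ has Mellin transform $F_\delta(s)=\Gamma(s+1)z^{-s-1}$.

\begin{lemma}\label{lem:mellin}
If $|z|\le T/75$ and $-1/2\le\Re s\le1$, then $|F_\delta(s)|\le16e^{-56|\Im s|/T}$.
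\end{lemma}
\begin{proof}
Write $s+1=\sigma+it$ and $|\arg z|=\pi/2-\beta$, so that $\beta\ge\sin\beta=1/|z|$. Rotating the ray of integration in Euler's integral by $\pm(\pi/2-\beta/4)$ gives
\[
|\Gamma(\sigma+it)|\le\Gamma(\sigma)\,(\sin(\beta/4))^{-\sigma}e^{-(\pi/2-\beta/4)|t|}.
\]
Now $\sin(\beta/4)\ge1/(4|z|)$ and $|z^{-\sigma-it}|\le|z|^{-\sigma}e^{(\pi/2-\beta)|t|}$. Hence $|F_\delta(s)|\le4^\sigma\Gamma(\sigma)e^{-3\beta|t|/4}$. Finally, $4^\sigma\Gamma(\sigma)\le16$ for $1/2\le\sigma\le2$.
\end{proof}

\subsection{The explicit formula}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
Mellin inversion and the usual shift of contour give
\begin{multline*}
\sum_n\Lambda(n)\chi(n)\eta(n/x)e\Bigl(\frac{\delta n}{2x}\Bigr)
=1_{d=1}\frac x{z^2}-\sum_\rho F_\delta(\rho)x^\rho-\frac{c}{z}\\
-\frac1{2\pi i}\int_{\Re s=-1/2}\frac{L'}L(s,\chi)F_\delta(s)x^s\,ds .
\end{multline*}
Here $\rho$ runs over the non-trivial zeros, and $c\in\{0,1\}$ is the order of $L(s,\chi)$ at $s=0$. By \eqref{eq:omit}, the left side differs from $S_\chi(\delta)$ by at most $2\sqrt x$.

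If $\chi(-1)=(-1)^\nu$, the functional equation gives
\[
\frac{L'}L(s,\chi)=-\frac{L'}L(1-s,\overline\chi)-\log\frac d{2\pi}-\frac{\Gamma'}\Gamma(1-s)+\frac\pi2\cot\frac{\pi(s+\nu)}2 .
\]
For $s=-1/2+it$, the four terms are bounded by $2$, $12$, $1+|t|$ and $2$. By Lemma~\ref{lem:mellin}, the integral contributes at most $T^2/\sqrt x\le10$.

By (V2), each zero with $|\Im\rho|\le T$ contributes at most $\Gamma(3/2)\sqrt x<\sqrt x$. By (C4), there are at most $1.85\cdot10^9k^2/d$ zeros with $|\Im\rho|\le kT$, for every integer $k\ge1$. Using Lemma~\ref{lem:mellin} for the zeros above height $T$, we conclude that
\[
|E_\chi(\delta)|\le\frac{1.85\cdot10^9}d\Bigl(\sqrt x+16x\sum_{k\ge1}(k+1)^2e^{-56k}\Bigr)+2\sqrt x+11\le\frac{\epsilon x}d.\qedhere
\]
\end{proof}

\part{The integral over the circle}

\section{The integral over the major arcs}

\subsection{Decomposition by characters}

Let $\mathfrak A\subset\T$ be the set of points having an approximation \eqref{eq:approx} with $h<\sqrt x$. It consists of the arcs $|\alpha-a/q|<1/(2q\sqrt x)$ with $q<\sqrt x$. These are disjoint, so $q$, $\delta$ and $h$ are well-defined functions on $\mathfrak A$. By Dirichlet's theorem, any point outside $\mathfrak A$ has an approximation with $\sqrt x\le h\le\sqrt{2x}$.

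The major arcs are $\mathfrak M=\{\alpha\in\mathfrak A:h\le h_0\}$, and the minor arcs are $\mathfrak m=(\T)\setminus\mathfrak M$. Define
\[
M(\alpha)=\frac{\mu(q)}{\phi(q)}\,\frac x{z^2}\ \text{ on }\mathfrak A,\qquad M(\alpha)=0\ \text{ elsewhere},\qquad E=S-M.
\]
On $\mathfrak A$, every prime in \eqref{eq:S} is coprime to $q$. Hence
\begin{equation}\label{eq:chars}
S(\alpha)=\frac1{\phi(q)}\sum_{\chi\bmod q}\chi(a)\tau(\overline\chi)S_{\chi^*}(\delta),\qquad
E(\alpha)=\frac1{\phi(q)}\sum_{\chi\bmod q}\chi(a)\tau(\overline\chi)E_{\chi^*}(\delta),
\end{equation}
where $\chi^*$ is the primitive character inducing $\chi$. If $\chi$ has conductor $d$ and $q=dr$, the Gauss sum satisfies $|\tau(\overline\chi)|^2=d\mu^2(r)1_{(r,d)=1}$ \cite[Thms.~9.7 and 9.10]{MV07}.

\subsection{The main term}

We first bound the mass of $|M|^3$ above height $h_0$. Let
\[
\mathcal T=\frac{x^2}2\sum_q\frac{\mu^2(q)}{\phi(q)^2}\int_{q\delta_0>h_0}|z|^{-6}\,d\delta .
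\]
By \eqref{eq:phi}, for every $\delta$,
\[
\sum_{q>h_0/\delta_0}(\phi(q)\delta_0)^{-2}\le4.15^2\Bigl(h_0^{-88/45}+\frac{45}{43}h_0^{-43/45}\Bigr)<10^{-4}.
\]
Since $|z|^{-6}\le\delta_0^{-2}|z|^{-4}$ and $d\alpha=d\delta/2x$, it follows that
\begin{equation}\label{eq:tail}
\int_{\mathfrak m}|M|^3\,d\alpha\le\mathcal T\le2.5\cdot10^{-5}x^2 .
\end{equation}

\begin{prop}\label{prop:M}
If $N=5x$ is an odd integer, then $\Re\int_{\mathfrak M}S(\alpha)^3e(-N\alpha)\,d\alpha\ge0.231x^2$.
\end{prop}
\begin{proof}
By \eqref{eq:chars} and Theorem~\ref{thm:major}, $|E|\le\epsilon x$ on $\mathfrak M$. The measure of $\mathfrak M$ is at most $h_0^2/x$, and $\int_{\mathfrak M}|M|^2\le(x/4)\sum_{q\le h_0}1/\phi(q)\le7x$. Therefore
\[
\int_{\mathfrak M}|S^3-M^3|\le6\int_{\mathfrak M}|E|\,(|M|^2+|E|^2)\le(42\epsilon+6\epsilon^3h_0^2)x^2\le10^{-4}x^2 .
\]
Up to an error of at most $\mathcal T$, the integral $\int_{\mathfrak M}M^3e(-N\alpha)\,d\alpha$ equals
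\[
\sum_{q\ge1}\frac{\mu(q)}{\phi(q)^3}\sum_{\substack{a\bmod q\\(a,q)=1}}e(-Na/q)
\cdot\frac{x^2}2\int_{\mathbb R}z^{-6}e(-5\delta/2)\,d\delta
=\mathfrak S(N)\,(\eta*\eta*\eta)(5)\,x^2 ,
\]
by Fourier inversion. The additive convolution is $(\eta*\eta*\eta)(5)=5^5e^{-5}/5!>0.1754$. Since $N$ is odd, the singular series is at least twice the twin prime constant $0.66016\ldots$:
\[
\mathfrak S(N)=\prod_{p|N}\Bigl(1-\frac1{(p-1)^2}\Bigr)\prod_{p\nmid N}\Bigl(1+\frac1{(p-1)^3}\Bigr)
\ge2\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr)>1.32 .
\]
Finally, $1.32\cdot0.1754-1.25\cdot10^{-4}>0.231$.
\end{proof}

\section{The $\ell_2$ norm and the large sieve}

Take squared absolute values in \eqref{eq:chars}, sum over $a$ by orthogonality, and group the characters by conductor. For any bounded measurable $f\ge0$, this gives
\begin{equation}\label{eq:sieve}
\int_{\mathfrak A}f(h)|E|^2d\alpha=\frac1{2x}\sum_\chi\int_{\mathbb R}|E_\chi(\delta)|^2
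\Biggl(\frac d{\phi(d)}\sum_{\substack{r<\sqrt x/(d\delta_0)\\(r,d)=1}}\frac{\mu^2(r)}{\phi(r)}f(rd\delta_0)\Biggr)d\delta .
\end{equation}
Here $\chi$ runs over primitive characters, and $d$ is the conductor of $\chi$. The same identity holds with $S$ and $S_\chi$ in place of $E$ and $E_\chi$. When $f=1$, the weight in parentheses is $G_d(\sqrt x/(d\delta_0))$.

\subsection{The total mass}

\begin{lemma}\label{lem:mass}
$\int_{\T}|E|^2\,d\alpha\le0.128\,x\LL$.
\end{lemma}
\begin{proof}
Apply Parseval, and then Lemma~\ref{lem:primes} to the log-concave function $f(y)=\eta(y/x)^2\log y$. We have $\log y\le\LL+y/x-1$ and $yf(y)\le0.17x(\LL+1)$. Hence
\[
\int_{\T}|S|^2\le1.0012\,\frac x4\Bigl(\LL+\frac12\Bigr)+0.0025\cdot0.17x(\LL+1)=\frac x4(1.0029\LL+0.5023).
\]
Now $S=E$ outside $\mathfrak A$, and $S_\chi=E_\chi$ for $d>1$. So \eqref{eq:sieve} yields
\begin{align*}
\int_{\T}(|S|^2-|E|^2)&=\frac1{2x}\int_{\mathbb R}(|S_1|^2-|E_1|^2)\,G_1(\sqrt x/\delta_0)\,d\delta\\
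&\ge\frac x2\int_{\mathbb R}|z|^{-4}\log\frac{\sqrt x}{\delta_0}\,d\delta-(\LL+2)\int_{\mathbb R}\frac{|E_1|}{|z|^2}\,d\delta,
\end{align*}
where we have used $S_1=xz^{-2}+E_1$, \eqref{eq:phi} and \eqref{eq:G}.

Since $\int|z|^{-4}\log\delta_0\,d\delta\le2/(9\pi^4)$, the first term is at least $(x/4)(\LL/2-0.005)$. Theorem~\ref{thm:major} gives $|E_1|\le\epsilon x$ for $|\delta|\le h_0$, and $|E_1|\le S_1(0)+x\le2.1x$ for all $\delta$. So the last integral is at most $\epsilon x+4.2x/(\pi^2h_0)\le4\cdot10^{-6}x$. Altogether, $\int|E|^2\le(0.1258\LL+0.127)x\le0.128x\LL$.
\end{proof}

\subsection{The weighted mass}

\begin{lemma}\label{lem:W}
For every $d\ge1$,
\[
W(d):=\frac d{\phi(d)}\sum_{(r,d)=1}\frac{\mu^2(r)}{\phi(r)r^{1/4}}\le6.8\,d^{1/90}.
\]
\end{lemma}
\begin{proof}
Let $c_p=(1-p^{-1/4})/(p-1)$, a decreasing function of $p$. Comparing Euler factors, we find that
\[
W(d)=\zeta(5/4)\prod_{p|d}(1+c_p)\prod_{p\nmid d}(1+c_pp^{-5/4}).
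\]
To five decimals, the first values are
\[
\begin{array}{c|ccccccc}
p&2&3&5&7&11&13&17\\\hline
c_p&.15910&.12008&.08281&.06420&.04509&.03945&.03172
\end{array}
\]
Thus $1+c_p\le p^{1/90}$ for $p\ge17$, while $1+c_pp^{-5/4}\le(1+c_p)p^{-1/90}$ for $p\le13$. Moreover,
\[
\sum_{p\ge17}c_pp^{-5/4}\le\frac{17}{16}\cdot\frac12\int_{16}^\infty t^{-9/4}dt<0.0133 .
\]
It follows that
\begin{align*}
\frac{W(d)}{d^{1/90}}&\le\zeta(5/4)\prod_{p\le13}\frac{1+c_p}{p^{1/90}}\prod_{p\ge17}(1+c_pp^{-5/4})\\
&\le4.6\cdot1.626\cdot30030^{-1/90}\cdot1.014<6.8.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:weighted}
Let $\mathfrak B=\{\alpha\in\mathfrak A:h\le x^{1/3}\}$. Then $\int_{\mathfrak B}h^{-1/4}|E|^2\,d\alpha\le0.128\,x$.
\end{prop}
\begin{proof}
Use \eqref{eq:sieve} with $f(h)=h^{-1/4}1_{1\le h\le x^{1/3}}$, and write $k=d\delta_0$. The weight of a pair $(\chi,\delta)$ vanishes if $k>x^{1/3}$. Otherwise it is at most $W(d)k^{-1/4}\le6.8k^{-43/180}$.

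By Theorem~\ref{thm:major}, the pairs with $k\le h_0$ contribute at most
\[
\frac{6.8}{2x}\sum_{d\le h_0}d\cdot\frac{2h_0}d\cdot\Bigl(\frac{\epsilon x}d\Bigr)^2\le2\cdot10^{-5}x .
\]

For $h_0<k\le x^{1/3}$, we compare with the weight that the same pair has when $f=1$. By \eqref{eq:G}, that weight is at least $\log(\sqrt x/k)\geq\LL/6>180/43$. So the ratio of the two weights is at most $6.8k^{-43/180}/\log(\sqrt x/k)$, and this bound decreases with $k$ in our range. At $k=h_0$ it is at most $0.3121/(\LL/2-12.9)$. By Lemma~\ref{lem:mass}, these pairs contribute at most
\[
\frac{0.3121}{\LL/2-12.9}\cdot0.128\,x\LL\le0.3121\cdot0.128\cdot\frac{69}{21.6}\,x<0.1277\,x.\qedhere
\]
\end{proof}

\section{The integral over the minor arcs}

\begin{prop}\label{prop:m}
$\int_{\mathfrak m}|S(\alpha)|^3\,d\alpha\le0.215\,x^2$.
\end{prop}
\begin{proof}
Since $3|M|^2|E|\le2|M||E|^2+2|M|^3$ and $|E|\le|S|+|M|$, we have
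\[
|S|^3\le(|E|+|M|)^3\le(|S|+6|M|)\,|E|^2+3|M|^3 .
\]
On $\mathfrak m\cap\mathfrak A$, \eqref{eq:phi} gives $6|M|\le25xh^{-44/45}\le0.01xh^{-1/4}$. By Theorem~\ref{thm:minor}, $|S|+6|M|$ is therefore at most $1.35xh^{-1/4}$ on $\mathfrak m\cap\mathfrak B$, and at most $1.5x^{11/12}$ on the rest of $\mathfrak m$. Proposition~\ref{prop:weighted}, Lemma~\ref{lem:mass} and \eqref{eq:tail} now give
\[
\frac1{x^2}\int_{\mathfrak m}|S|^3\le1.35\cdot0.128+1.5\cdot0.128\,\frac{\log x}{x^{1/12}}+7.5\cdot10^{-5}.
\]
For $x\ge10^{30}$ we have $x^{-1/12}\log x\le0.2185$. So the right side is at most $0.1728+0.042+0.0001<0.215$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\ge5\cdot10^{30}$ be odd, and let $x=N/5$. By Propositions \ref{prop:M} and \ref{prop:m},
\[
\sum_{\substack{p_1+p_2+p_3=N\\p_1,p_2,p_3>\sqrt x}}\ \prod_{i=1}^3(\log p_i)\,\eta(p_i/x)
=\int_{\T}S(\alpha)^3e(-N\alpha)\,d\alpha\ge(0.231-0.215)x^2>0 .
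\]
Hence $N$ is a sum of three primes. The odd $N$ with $7\le N<5\cdot10^{30}$ are covered by (V1).
\end{proof}

\end{document}
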